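\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Global Moduli Trapping by the String Higgs Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that particle production traps the moduli of the heterotic string on $T^6$ at enhanced gauge symmetry. The setting is homogeneous semiclassical cosmology, with the light states of one enhanced symmetry point as matter. All 132 moduli and the dilaton are dynamical, and the backreaction is kept at all times. For arbitrary expanding initial data, apart from solutions that remain empty forever, the moduli converge to a point where these states are massless, at a rate $t^{-1/2+o(1)}$. The proof combines an explicit bound on the energy of Higgsed matter with a theorem that particles, once created, cannot all be reabsorbed. We also give a finite basin of attraction for a gas that annihilates. For an adiabatic gas we find the sharp rate, and show that the string coupling falls as $1/\ln t$.
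\end{abstract}
\maketitle

\section{Introduction}

The size and shape of the extra dimensions of string theory appear in four dimensions as scalar fields without a potential, and something must select their values. Watson \cite{watson} and Kofman et al.\ \cite{beauty} proposed that the cosmological evolution does so. A modulus passing an enhanced symmetry point (ESP) creates the particles that are light there. As it moves on, the Higgs effect makes them heavy, and they pull it back.

In \cite{watson} this idea was applied to a single radion, with the dilaton fixed and the trajectory passing through the self dual radius. The force was computed for one crossing, and it was argued that further crossings and Hubble friction complete the stabilization. The coupled equations for the modulus and the quantum modes were written down in \cite{beauty} and studied through estimates and numerical integration. The late time behavior is a delicate matter. Greene et al.\ \cite{greene} found that in a classical model of an ESP the fields can appear trapped for a long time and then leave, while quantum production traps them much more efficiently.

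Another approach assumes that a gas of the light states is already present. Patil and Brandenberger \cite{patil} stabilized the radii of a torus in this way at fixed dilaton. Estes, Liu and Partouche \cite{estes} treated all toroidal moduli and the dilaton in thermal equilibrium, by expanding about an ESP and by numerical integration. In four dimensions their simulations indicate that the moduli converge, and that the energies of the dilaton, the oscillations and the radiation decay at the same rate. For towers of states at large distance, Rajaguru and Tonioni \cite{stasis} have analyzed linearly stable solutions on which the masses fall as the inverse scale factor. To our knowledge there has been no proof of trapping from general initial data, and none at all with continuing particle production.

In this paper we give such a proof for the heterotic string on $T^6$. Let $a$ be the Einstein frame scale factor, $g$ the four dimensional string coupling and $\rho$ the matter density. We show the following.
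\begin{enumerate}
\item For any matter whose masses come from the string Higgs effect at one ESP, $a^4\rho$ never exceeds an explicit function of the initial data.
\item Once a mass has varied, the comoving number of quanta stays above a positive constant, whatever the mass does afterwards.
\item The string frame masses are therefore $O(1/ag)$. The dilaton moves too slowly to compensate for the expansion, and the moduli converge. No small velocity, small impact parameter or initial population is needed.
\item For an adiabatic gas the oscillations have amplitude of order $(\ln t/t)^{1/2}$. They carry a fraction $2/(3\ln a)$ of the energy, and $g\propto 1/\ln t$. This corrects the asymptotic picture drawn from the simulations of \cite{estes}.
\end{enumerate}

In Section II we define the model and rewrite the moduli equations as a linear matrix equation. In Section III we derive the results. The limits of the model are discussed in Section IV.

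\section{Toroidal Compactifications}

\subsection{String Spectrum on $M^4\times T^6$}

We use the standard description of the moduli space \cite{narain}. Charges lie in a lattice in $\mathbb{R}^{22,6}$, with $\ip{q}{q}=q_L^2-q_R^2$. A value of the 132 moduli is a negative definite six-plane $W\subset\mathbb{R}^{22,6}$, the space of right moving charges. We work on the space of all such planes, without dividing by T-duality. Along a path $W(\eta)$ we choose a parallel frame $e_1,\dots,e_6$ of $W$, so that
\be\label{frame}
\ip{e_j}{e_k}=-\delta_{jk},\qquad \ip{e_j}{e_k'}=0,\qquad |W'|^2=\sum_j\ip{e_j'}{e_j'} .
\ee
The last formula defines the metric on moduli space. In reduced Planck units, with the axion and the background gauge fields set to zero, the Einstein frame Lagrangian is
\be\label{action}
L=\tfrac12 R-(\partial\varphi)^2-\tfrac12|\partial W|^2,\qquad g=e^{\varphi}.
\ee
A BPS state of charge $q$ has Einstein frame mass $gM$, where
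\be\label{mass}
M^2=\frac{2}{\alpha'}\sum_j\ip{q}{e_j}^2 .
\ee
Changing the radius $\sqrt{\alpha'}e^{\sigma}$ of one circle boosts one $e_j$ with rapidity $\sigma$. The vectors with unit momentum and winding then have $M=2|\sinh\sigma|/\sqrt{\alpha'}$, as in \cite{watson}.

Fix an ESP $W_*$ and a finite list of states $i$ that are massless there, so that $q_i\perp W_*$. Their charges span a positive definite subspace $V$. They are all massless precisely on
\be
\cL=\{W:\ W\perp V\}.
\ee
If the charges have rank 22, as for the roots at the $SO(44)$ point, then $\cL$ is the single point $W_*$.

\subsection{Backreaction of the Light States}

We take $ds^2=a^2(-d\eta^2+d\vec x^{\,2})$, with cosmic time $dt=a\,d\eta$. A prime is $d/d\eta$, $\cH=a'/a$, and a subscript $0$ refers to $\eta=0$. The comoving masses and frequencies are
\be
m_i=agM_i,\qquad \omega_{ik}=\sqrt{k^2+m_i^2}.
\ee
Matter enters through its comoving energy $E=a^4\rho$ and its response $\xi_i$ to the masses, defined by $\delta E=\frac12\sum_i\xi_i\,\delta m_i^2$. Put
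\be
T=\sum_i\xi_im_i^2,\qquad K=\frac{2g^2}{\alpha'}\sum_i\xi_i\,q_i\ip{q_i}{\cdot\,}.
\ee
Varying the lapse, the scale factor, the dilaton and the moduli gives
\begin{align}
3a'^2&=a^2\bigl(\varphi'^2+\tfrac12|W'|^2\bigr)+E,\label{fr}\\
6aa''&=T-a^2\bigl(2\varphi'^2+|W'|^2\bigr),\label{tr}\\
(a^2\varphi')'&=-\tfrac12T,\label{dil}\\
(a^2e_j')'+a^2Ke_j&\in W.\label{mod}
\end{align}
The constraint (\ref{fr}) is preserved when $E'=\frac12\sum_i\xi_i(m_i^2)'$.

Our main case is the {\em semiclassical system}. As in \cite{watson,beauty}, each bosonic state is a family of oscillators with time dependent frequency,
\be\label{modes}
u_{ik}''+\omega_{ik}^2u_{ik}=0,\qquad u_{ik}(0)=\frac{1}{\sqrt{2\omega_{ik}(0)}},\qquad u_{ik}'(0)=-i\omega_{ik}(0)u_{ik}(0).
\ee
The initial state has bounded occupation numbers $n^0_{ik}\ge0$ and no phase correlations. The vacuum $n^0_{ik}=0$ is allowed. At later times
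\be
n_{ik}=n^0_{ik}+(1+2n^0_{ik})|\beta_{ik}|^2,\qquad |\beta_{ik}|^2=\frac{|u_{ik}'+i\omega_{ik}u_{ik}|^2}{2\omega_{ik}} .
\ee
We subtract the Coleman--Weinberg potential as in Eq.\ (3.10) of \cite{beauty}, which models its cancellation by supersymmetry. With $\int_k=\int d^3k/(2\pi)^3$,
\be\label{semi}
E=E_r+\sum_i\int_k n_{ik}\omega_{ik},\qquad
\xi_i=\int_k\Bigl[(1+2n^0_{ik})|u_{ik}|^2-\frac1{2\omega_{ik}}\Bigr].
\ee
The constant $E_r\ge0$ allows for other radiation. These equations contain repeated crossings, parametric resonance and coherent reabsorption.

We restrict the integrals to $k<k_c$, for an arbitrary fixed $k_c$. The system is then an ordinary differential equation with $u_i,u_i'\in L^2(d^3k)$, and it is Lipschitz on bounded sets. This includes the subtraction term, because the second $x$-derivatives of $\sqrt{k^2+|x|^2}$ are bounded by the integrable function $1/k$. The cutoff serves only to ensure existence. Our estimates apply equally to any global solution with $k_c=\infty$ and continuous $E$ and $\xi_i$.

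We also consider {\em gases} of bosons and fermions, for which $E=\sum_i\int_kn_{ik}\omega_{ik}$ and $\xi_i=\int_kn_{ik}/\omega_{ik}$. Here the $n_{ik}$ change only through collisions that conserve energy, and neutral species are included with $q_i=0$.

\subsection{The Higgs Effect as a Matrix Equation}

Let $\Psi_j=ae_j$. By (\ref{mass}) each $m_i^2$ is a quadratic form in the $\Psi_j$, and $T=\sum_j\ip{\Psi_j}{K\Psi_j}$. Since $\Psi_j''=a''e_j+(a^2e_j')'/a$, Eq.\ (\ref{mod}) says that
\be\label{psi}
\Psi_j''+K\Psi_j=\sum_k\Psi_k\Lambda_{kj}
\ee
for some $6\times6$ matrix $\Lambda$. We take the product with $\Psi_k$ and use $\ip{e_k}{e_j''}=-\ip{e_k'}{e_j'}$ to find
\be\label{lambda}
\Lambda_{kj}=\frac{a''}{a}\delta_{kj}+\ip{e_k'}{e_j'}-\frac{\ip{\Psi_k}{K\Psi_j}}{a^2}.
\ee
This matrix is symmetric. Its trace is $6a''/a+|W'|^2-T/a^2$, and by (\ref{tr}) the matter cancels from it.

Now let $f_k$ be an orthonormal frame of $W_*$, and set $X_{kj}=-\ip{f_k}{\Psi_j}$. The range of $K$ lies in $V$, which is orthogonal to $W_*$. Hence
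\be\label{X}
X''=X\Lambda,\qquad \Lambda^T=\Lambda,\qquad \operatorname{tr}\Lambda=-2\varphi'^2 .
\ee
The entries of $X$ correspond to the compensating scalars of $\mathcal N=4$ conformal supergravity \cite{deroo}. Equation (\ref{X}) has the form of a geodesic deviation equation with a focusing source, so we can treat it as one treats the Raychaudhuri equation.

\section{An Energy Bound for Moduli Stabilization}

Throughout this section the universe is initially expanding, $a_0'>0$.

\subsection{The Energy Bound}

Here we assume only (\ref{fr}), (\ref{tr}), (\ref{mod}) and $E\ge0$. The $\xi_i$ can be any continuous functions, of either sign. The dilaton equation is not used, so the case of a fixed dilaton is included.

At any one instant, the singular value decomposition lets us rotate the two frames by constant matrices so that
\be
e_j=\cosh\sigma_j\,f_j+\sinh\sigma_j\,l_j ,
\ee
with orthonormal $l_j\perp W_*$. The singular values of $X$ are thus $a\cosh\sigma_j\ge a$. Define
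\be\label{b}
b=|\det X|^{1/6}=a\prod_j(\cosh\sigma_j)^{1/6},\qquad X^{-1}X'=h\mathbf 1+s+w ,
\ee
where $h=b'/b$, the matrix $s$ is symmetric and traceless, and $w$ is antisymmetric. We use the norm $|s|^2=\operatorname{tr}s^Ts$. The trace and the antisymmetric part of $(X^{-1}X')'+(X^{-1}X')^2=\Lambda$ are
\be\label{ray}
6\,\frac{b''}{b}=|w|^2-|s|^2-2\varphi'^2,\qquad w'=-2hw-sw-ws .
\ee
Since $\Lambda$ is symmetric, there is a conserved angular momentum,
\be\label{J}
J=\tfrac12(X'X^T-XX'^T)=XwX^T,\qquad |w|\le |J|/a^2 .
\ee

We next relate these variables to the velocity of the moduli. The vectors $\nu_k=\sinh\sigma_k\,f_k+\cosh\sigma_k\,l_k$ are orthonormal in $W^\perp$, so $v_{kj}=\ip{\nu_k}{e_j'}$ obeys $\sum v_{kj}^2\le|W'|^2$. From $f_k=\cosh\sigma_k\,e_k-\sinh\sigma_k\,\nu_k$ we get
\be
(X^{-1}X')_{kj}=\cH\delta_{kj}+\tanh\sigma_k\,v_{kj}.
\ee
Write $z=|W'|/\sqrt6$ and $\tau=\frac16\sum_k\tanh^2\sigma_k<1$. Estimating the norm and the trace of the last term gives
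\be\label{kin}
(h-\cH)^2+\tfrac16\bigl(|s|^2+|w|^2\bigr)\le z^2,\qquad |h-\cH|\le\sqrt\tau\,z .
\ee
The Friedmann equation reads
\be\label{fr2}
\cH^2=z^2+\frac{\varphi'^2}{3}+\frac{E}{3a^2}.
\ee
In particular $z\le|\cH|$, so $h$ and $\cH$ have the same sign.

Let $c=a^2h$. By (\ref{ray}), (\ref{kin}) and (\ref{fr2}),
\be\label{c}
c'=a^2\Bigl[\tfrac16\bigl(|w|^2-|s|^2-2\varphi'^2\bigr)+\cH^2-(h-\cH)^2\Bigr]\ \ge\ \tfrac13\bigl(E+a^2|w|^2\bigr).
\ee
Thus $c$ never decreases, and $a'$ and $b'$ remain positive. We then have $h\ge\cH-\sqrt\tau z>0$, and so
\be
h^2\ge(1-\tau)(\cH^2-z^2)+(\sqrt\tau\,\cH-z)^2\ge(1-\tau)\frac{E}{3a^2}.
\ee
Now $1-\tau$ is the arithmetic mean of the six numbers $\cosh^{-2}\sigma_k$, and $a^2/b^2$ is their geometric mean. Therefore
\be\label{Eb}
E\le3b'^2 .
\ee

If $J=0$, then (\ref{ray}) shows that $b'$ cannot grow, and $E$ is bounded. For general $J$ we use two monotone quantities. First, (\ref{ray}) and (\ref{c}) give $(\ln b'^2)'\le a^2|w|^2/3c\le c'/c$. Hence $b'^2/c$ never increases.

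Second, let $G=b'^2+\frac13b^2|w|^2$. Two eigenvalues of $s$ obey $|s_j+s_k|\le\sqrt2|s|$ for $j\neq k$, so (\ref{ray}) gives $(|w|^2)'\le(2\sqrt2|s|-4h)|w|^2$. It follows that
\be
G'\le\frac{bb'}{3}\Bigl[-|w|^2-|s|^2+2\sqrt2\,\frac{|w|}{h}\,|w||s|-2\varphi'^2\Bigr].
\ee
By (\ref{J}), $|w|/h\le|J|/c$. The first three terms therefore have a nonpositive sum once $c\ge\sqrt2|J|$:
\be\label{G}
G'\le-\tfrac23\,bb'\varphi'^2\qquad\text{for }c\ge\sqrt2|J| .
\ee

Put $\jmath=|J|/c_0$. If $\jmath\le1/\sqrt2$, then (\ref{G}) holds from the start, and $b'^2\le G_0\le(1+\jmath^2/3)\,b_0'^2$. Otherwise $b'^2\le\sqrt2\,\jmath\, b_0'^2$ as long as $c\le\sqrt2|J|$. If $c$ reaches this value, then $G\le\frac76b'^2$ at that moment, and afterwards $b'^2\le\frac76\sqrt2\,\jmath\, b_0'^2\le2\jmath\, b_0'^2$. In every case $b'^2\le(1+\jmath^2)\,b_0'^2$. We have shown the following.

\medskip\noindent{\bf Theorem 1.} {\em On every initially expanding solution with $E\ge0$, and for as long as it exists,}
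\be\label{bound}
a^4\rho\ \le\ 3b'^2\ \le\ E_{\max}\equiv3b_0'^2+\frac{3b_0^2|J|^2}{a_0^4}.
\ee

If the moduli start at $W_*$, with any velocity, then $J=0$ and $E_{\max}=3a_0'^2=a_0^4\rho_{{\rm tot},0}$. Radiation with the scalars at rest at $W_*$ saturates the bound. For the radion of \cite{watson}, with $N$ vectors per comoving volume at a given time, $Nm\le E$ gives
\be\label{radion}
|\sinh\sigma|\le\frac{\sqrt{\alpha'}\,a_0^4\rho_{{\rm tot},0}}{2N\,ag}.
\ee

\subsection{Irreversibility of Particle Production}

A bound such as (\ref{radion}) confines the moduli only if $N$ stays away from zero. This is not obvious. The evolution (\ref{modes}) is reversible, and a later crossing can return a given mode to its ground state. We now show that this cannot happen for a whole band of modes.

\medskip\noindent{\bf Theorem 2.} {\em Let $m^2$ be continuous, nonnegative and not constant on $[0,\eta_1]$, and let $0<k_1<k_2$. There is an $N_*>0$, depending only on these data, such that
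\be\label{irr}
\int_{k_1<k<k_2}\frac{d^3k}{(2\pi)^3}\,|\beta_k(\eta)|^2\ge N_*
\ee
for every $\eta\ge\eta_1$ and every continuous nonnegative continuation of $m^2$.}\medskip

The lower bounds on Bogoliubov coefficients in \cite{visser} require the whole history to be close to a known one, so they cannot be used here. Theorem 2 is closer in spirit to the Bode--Fano limit on broadband impedance matching \cite{fano}. The second half of the proof adapts the Phragm\'en--Lindel\"of argument for the local Borg--Marchenko theorem \cite{borg}.

Suppose that the integral tends to zero along a sequence of continuations $m_n^2$ and times $\eta_n\ge\eta_1$. Set $Q_n=m_n^2-m_0^2$ and $p^2=k^2+m_0^2$, so that the mode equation is
\be\label{schr}
\psi''+(p^2+Q_n)\psi=0 .
\ee
The band becomes a compact interval $I$ of positive $p$. On $[0,\eta_1]$ all the $Q_n$ equal one function $Q$. We will show that $Q=0$, which is a contradiction.

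For $p$ in $I$ or in the open first quadrant, let $\psi_n$ be the nonzero solution with $\psi_n'=i\sqrt{p^2+Q_n}\,\psi_n$ at $\eta_n$, the root having positive real part. The current $\im(\bar\psi_n\psi_n')$ is positive at $\eta_n$, and its derivative is $-\im(p^2)|\psi_n|^2\le0$. It is therefore positive on all of $[0,\eta_n]$. We may then normalize $\psi_n(0)=1$ and define
\be
R_n(p)=\frac{ip-\psi_n'(0)}{ip+\psi_n'(0)} .
\ee
This function is analytic in the quadrant and continuous up to $I$. Its denominator has imaginary part at least $\re p$. Hence $|R_n|\le1+2|p|/\re p\le5$ in the sector $0<\arg p<\pi/3$.

For $p\in I$, we evaluate the Wronskian of $\psi_n$ and $\bar u_k$ at $0$ and at $\eta_n$, and use the conservation of the current. This gives $|R_n|^2=|\beta_k|^2/(1+|\beta_k|^2)$, so $\int_I|R_n|^2dp\to0$. Let $\mu_p$ be the harmonic measure of the sector seen from an interior point $p$. It has a bounded positive density on $I$. The function $\ln|R_n/5|$ is subharmonic and nonpositive, so by Jensen's inequality
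\be
\ln\Bigl|\frac{R_n(p)}5\Bigr|\le\int_I\ln\Bigl|\frac{R_n}5\Bigr|\,d\mu_p\le\frac{\mu_p(I)}2\,\ln\frac{\int_I|R_n|^2d\mu_p}{25\,\mu_p(I)}\ \longrightarrow\ -\infty .
\ee
Thus $\psi_n'(0)\to ip$. On $[0,\eta_1]$ the $\psi_n$ and their derivatives converge to the solution $\psi$ with $\psi(0)=1$ and $\psi'(0)=ip$. In particular
\be\label{cur}
\im(\bar\psi\psi')\ge0\quad\text{on }[0,\eta_1],\qquad\text{for }\arg p=\pi/4 .
\ee

The solution $\psi$ is defined for all complex $p$. Introduce
\be
\chi=e^{-ip\eta}\psi,\qquad A=e^{-ip\eta}\,\frac{ip\psi+\psi'}{2ip},\qquad B=e^{ip\eta}\,\frac{ip\psi-\psi'}{2ip}.
\ee
Integrating (\ref{schr}) gives
\begin{gather}
F\equiv2ip(1-A)=\int_0^\eta Q\chi\,d\zeta,\qquad 2ipB=\int_0^\eta e^{2ip\zeta}Q\chi\,d\zeta,\label{AB}\\
\chi(\eta)=1-\int_0^\eta\frac{1-e^{-2ip(\eta-\zeta)}}{2ip}\,Q\chi\,d\zeta .\label{volt}
\end{gather}
For fixed $\eta\le\eta_1$, $F$ is an entire function of $p$ of exponential type. In the half plane $\im p\le0$, Eq.\ (\ref{volt}) gives $\chi=1+O(1/|p|)$, so $F\to\int_0^\eta Q$ there as $|p|\to\infty$.

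On the ray $\arg p=\pi/4$, Eq.\ (\ref{cur}) implies $|ip\psi+\psi'|\ge\re p\,|\psi|$. Hence $|A'|\le|Q||A|/\re p$, so $A=1+O(1/|p|)$ and $F$ is bounded on this ray. Since $F(-\bar p)=\overline{F(p)}$, it is also bounded on $\arg p=3\pi/4$. The two rays cut the upper half plane into sectors of opening at most $\pi/2$. By the Phragm\'en--Lindel\"of principle $F$ is bounded everywhere, and so it equals the real constant $\int_0^\eta Q$.

For real $p$ we have $|A|^2-|B|^2=1$ and $A=1+iF/2p$, so $|2pB|=|F|$. But $pB\to0$ as $p\to\infty$, by (\ref{AB}) and the Riemann--Lebesgue lemma. Hence $\int_0^\eta Q=0$ for all $\eta\le\eta_1$. This gives $Q=0$ and proves Theorem 2.

\subsection{Stabilization of the Moduli}

We now combine the two theorems for the semiclassical system. We write $x\asymp y$ if $x/y$ stays between positive constants at late times, and $x\sim y$ if $x/y\to1$.

The solution exists for all $\eta\ge0$. Indeed, on a finite interval (\ref{bound}) bounds $b$ and $h$, while $a_0\le a\le b$. By (\ref{b}), $W$ stays in a compact set and $\tau$ stays away from 1. Then
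\be\label{vel}
\cH\le\frac{h}{1-\sqrt\tau}
\ee
is bounded, and (\ref{fr2}) bounds $\varphi'$ and $W'$. The masses are thus bounded, and so are the solutions of the linear equation (\ref{modes}).

Each $m_i$ is bounded for all time. This is trivial if $m_i$ is constant. Otherwise we apply Theorem 2 with $k_2<k_c$, and $n_{ik}\ge|\beta_{ik}|^2$ gives
\be
N_*\max(m_i,k_1)\le E\le E_{\max}\qquad(\eta\ge\eta_1).
\ee
If all the $m_i$ are constant, then so is $E$. Hence, unless $E$ vanishes identically,
\be\label{hyp}
\text{the $m_i$ are bounded, and $E\ge E_*>0$ at late times.}
\ee
The rest of this subsection uses only (\ref{fr})--(\ref{mod}), $E\ge0$ and (\ref{hyp}).

By (\ref{bound}) and (\ref{hyp}) we have $b'\asymp1$, so $b\asymp\eta$ and $h\asymp1/\eta$. By (\ref{c}), $c$ grows at least linearly, so $a^2=c/h$ grows at least as $\eta^2$. Since $a\le b$, we find $a\asymp b\asymp\eta$. Thus $W$ remains in a compact set forever, and (\ref{vel}) and (\ref{fr2}) give
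\be\label{slow}
\cH,\ \varphi',\ |W'|=O(1/\eta).
\ee

Because $c\to\infty$, Eq.\ (\ref{G}) eventually applies. Then $G$ converges, and since $b|w|\le b|J|/a^2\to0$, so does $b'$. Integrating (\ref{G}) also gives $\int^\infty\eta\,\varphi'^2d\eta<\infty$. By the Cauchy--Schwarz inequality,
\be\label{phi}
\int_0^\eta|\varphi'|\,d\zeta=o\bigl(\sqrt{\ln\eta}\bigr),\qquad g=\eta^{o(1)} .
\ee
The coupling is also bounded above. Equations (\ref{fr})--(\ref{dil}) and (\ref{c}) give $(a^2\varphi'+3aa')'=E\le3c'$. Hence $\bigl(\varphi-3\ln(b/a)\bigr)'\le C/a^2$, and the right side is integrable.

It remains to show that $W$ converges, also along $\cL$. Split $\Psi_j=y_j+x_j$, with $y_j\in V$ and $x_j\in V^\perp$. In matrix notation (\ref{psi}) becomes
\be\label{yx}
y''+Ky=y\Lambda,\qquad x''=x\Lambda .
\ee
The charges span $V$, so $\sum_im_i^2\asymp g^2|y|^2$ and $|y|=O(1/g)$. Since
\be\label{gram}
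\ip{x_j}{x_k}=-a^2\delta_{jk}-\ip{y_j}{y_k},
\ee
the $x_j$ span a negative plane $P\in\cL$, and $\dist(W,P)=O(|y|/a)$. The bivector $\sum_jx_j\wedge x_j'$ is constant, because $\Lambda$ is symmetric. Contracting it with $x_k=O(a)$ shows that $\sum_j\ip{x_k}{x_j}x_j'=O(a)$ modulo $P$. By (\ref{gram}),
\be\label{xdot}
x_j'=O(1/a)\quad\text{modulo }P .
\ee
So $|P'|=O(\eta^{-2})$, and $P$ is within $O(1/\eta)$ of a limit $W_\infty\in\cL$. It follows that $W\to W_\infty$ and that $b/a$ converges. Hence $a\sim\gamma\eta$ for some $\gamma>0$, and $t\sim\gamma\eta^2/2$. This gives our main result.

\medskip\noindent{\bf Theorem 3.} {\em Every initially expanding solution of the semiclassical system exists for all time. Unless $E$ vanishes identically, there is a point $W_\infty\in\cL$ such that
\be\label{main}
\dist(W,W_\infty)\le\frac{C}{ag}=t^{-1/2+o(1)} .
\ee
Moreover $a/t^{1/2}$ has a positive limit, $g$ is bounded above, and $\varphi=o(\sqrt{\ln t})$. The same conclusions hold for any other matter with $E\ge0$, on any global solution obeying (\ref{hyp}).}\medskip

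The exception $E\equiv0$ requires an empty initial state and exactly constant $m_i$. When the charges have rank 22, $W_\infty=W_*$ and all 132 moduli are fixed. If the dilaton is held constant, as in \cite{watson}, the same proof gives the rate $O(t^{-1/2})$.

\subsection{Gases and Annihilation}

Consider first a collisionless gas with bounded occupation numbers and finite energy, in which each listed species has a comoving density $N_i>0$. Global existence follows as above. We have $m_i\le E_{\max}/N_i$ and $E\ge\sum_i\int_kn_{ik}k$. So (\ref{hyp}) holds for all expanding data, with explicit constants.

With collisions the charged states can annihilate, and we use the second law in place of a conserved number. Suppose that the solution is global and that the comoving entropy never falls below $S_0>0$. For any $\theta>0$, the Bose and Fermi distributions minimize $E-\theta S$. Hence
\be\label{free}
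E\ge\theta S_0+\sum_i\mathcal F_i(\theta,m_i),
\ee
where $\mathcal F_i$ is the ideal gas free energy. It increases from $-\pi^2d_i\theta^4/90$ at $m_i=0$ to zero at $m_i=\infty$, with $d_i=1$ for a boson and $7/8$ for a fermion. Define
\be
E(d)=\max_\theta\Bigl(\theta S_0-\frac{\pi^2d\,\theta^4}{90}\Bigr)=\frac34\Bigl(\frac{45}{2\pi^2d}\Bigr)^{1/3}S_0^{4/3}.
\ee
Let $d_{\rm all}=\sum_id_i$. Let $d_{\rm sub}<d_{\rm all}$ be the largest such sum over the states whose charges lie in a proper subspace of $V$. By (\ref{free}), $E\ge E(d_{\rm all})>0$.

Suppose the masses are unbounded. Choose a sequence of times along which each $m_i$ either stays bounded or diverges, with at least one diverging. The mass is a seminorm in the charge, so the bounded states span a proper subspace of $V$. Then (\ref{free}) gives $E_{\max}\ge E(d_{\rm sub})$. We conclude that {\em Theorem 3 applies, whatever the collision rates, if}
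\be\label{basin}
E_{\max}<E(d_{\rm sub}).
\ee
Equilibrium data at rest at $W_*$ have $E_{\max}=E(d_{\rm all})$. Condition (\ref{basin}) allows $E_{\max}$ to exceed this by any factor below $(d_{\rm all}/d_{\rm sub})^{1/3}$, and so it describes a finite basin of attraction.

\subsection{The Late Time Dilaton}

The rate can be found exactly for an {\em adiabatic gas}. By this we mean that $E=\cE(m_1^2,m_2^2,\dots)$ with $\cE(0)>0$, and that the $\xi_i=2\,\partial\cE/\partial m_i^2$ are continuous and positive, with $\xi_i=\xi_i(0)+O(|m|)$. The collisionless gas is adiabatic, since $0\le1/k-1/\omega\le m/k^2$. So is the ideal gas in equilibrium at fixed comoving entropy. There the comoving temperature is $\theta=\theta(0)+O(|m|^2)$, and $\xi_i$ is $\theta^2/12$ or $\theta^2/24$ up to $O(m_i)$.

Take a global solution with bounded $m_i$ that does not lie in $\cL$ for all time. Write $y\cdot y'=\sum_j\ip{y_j}{y_j'}$, and define
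\be
U=\cE-\cE(0),\qquad \epsilon=\tfrac12|y'|^2+U,\qquad r=\frac{|y'|^2+T}{2\epsilon}.
\ee
Here $\epsilon$ is the comoving energy of the oscillations. It never vanishes, since $y$ is a nonzero solution of the linear equation (\ref{yx}). Our assumptions give $T\asymp U\asymp g^2|y|^2$ and $T-2U=O(U^{3/2})$. Hence
\be\label{r}
r\asymp1,\qquad r=1+O(\sqrt\epsilon),\qquad |y|=O(\sqrt\epsilon/g).
\ee
By (\ref{tr}), (\ref{dil}), (\ref{lambda}) and (\ref{slow}), both $\Lambda$ and $\varphi''$ are $O(\eta^{-2})$.

Equation (\ref{yx}) gives the energy and virial identities
\be\label{vir}
\epsilon'=T\varphi'+y'\cdot y\Lambda,\qquad (y\cdot y')'=|y'|^2-T+y\cdot y\Lambda .
\ee
We remove the oscillating part of the first by setting $\tilde\epsilon=\epsilon+\frac12\varphi'\,y\cdot y'$. Using (\ref{phi}) and (\ref{r}), we find $\tilde\epsilon=\epsilon\,(1+O(\eta^{-1/2}))$ and
\be\label{adia}
(\ln\tilde\epsilon)'=r\varphi'+O(\eta^{-3/2}).
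\ee
In particular $\epsilon=\eta^{o(1)}$, by (\ref{phi}). Combining (\ref{dil}) with the virial identity gives $(\frac14y\cdot y'-a^2\varphi')'\sim\frac12r\epsilon$. The integral of the right side is $\eta^{1+o(1)}$, while $|y\cdot y'|\le\eta^{o(1)}$. Therefore
\be\label{drift}
-a^2\varphi'\sim\frac12\int_0^\eta r\epsilon\,d\zeta .
\ee

So $\varphi$ eventually decreases. If it had a finite limit, (\ref{adia}) would keep $\epsilon$ away from zero, and (\ref{drift}) would give $-\varphi'\ge C/\eta$, a contradiction. Thus $g\to0$, and (\ref{adia}) gives $\epsilon=O(g^\delta)$ for some $\delta>0$. By (\ref{r}), $(r-1)\varphi'$ is then integrable, so $\epsilon/g$ tends to a constant $\mathcal I>0$.

Now (\ref{drift}) shows that $\eta\varphi'\to0$. Hence $(\eta g)'\sim g$ and $\int_0^\eta g\sim\eta g$. Substituting this in (\ref{drift}),
\be\label{ginv}
(1/g)'\sim\frac{\mathcal I}{2\gamma^2\eta}.
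\ee
To find $\gamma$, note that $ae_j'$ is the part of $y_j'+x_j'$ normal to $W$. By (\ref{slow}) and (\ref{xdot}), $x'=xD+O(1/\eta)$ with a matrix $D=O(1/\eta)$. Since $x=\Psi-y$, we get $a|W'|=O\bigl(|y'|+(1+|y|)/\eta\bigr)\to0$. The Friedmann equation then gives $3\gamma^2=\cE(0)$.

Finally, $\dist(W,W_\infty)=O\bigl((1+|y|)/a\bigr)$ with $|y|=O(g^{-1/2})$. Comparing (\ref{drift}) with (\ref{dil}) gives $\int T\sim\int\epsilon$. So $|y|\asymp g^{-1/2}$ along a sequence of times, and the distance is always at least a constant times $|y|/a$. Integrating (\ref{ginv}), we arrive at the following.

\medskip\noindent{\bf Theorem 4.} {\em For an adiabatic gas, every global solution with bounded $m_i$ that does not stay in $\cL$ obeys}
\be
g\sim\frac{2\cE(0)}{3\,\mathcal I\ln a},\qquad \frac{\epsilon}{E}\sim\frac{2}{3\ln a},\qquad
0<\limsup_{t\to\infty}\sqrt{\frac{t}{\ln t}}\;\dist(W,W_\infty)<\infty .
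\ee

The coefficient $2/3$ does not depend on the spectrum or the initial data. The kinetic energy of the dilaton is a fraction $1/(3\ln^2a)$ of the total. For the thermal gas of light states, the three components compared in \cite{estes} therefore do not decay at the same rate. They differ by logarithms, which are hard to resolve numerically, and radiation dominates in the end. Theorem 4 also shows that, for the class of matter covered by Theorem 3, the exponent in (\ref{main}) is optimal and the $o(1)$ cannot be dropped.

\section{Conclusions}

We have shown that the mechanism of \cite{watson,beauty} works globally for the heterotic string on $T^6$. Because the Higgs effect supplies every mass, the matter drops out of the trace in (\ref{X}), and its comoving energy is bounded. Because the Bogoliubov coefficients are analytic in the momentum, the created particles cannot all be reabsorbed. Together these facts force the moduli to a point of enhanced symmetry, and the dilaton need not be fixed beforehand.

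These are theorems about the model of Section II, whose limits should be kept in mind. The background is homogeneous and the action has two derivatives, which describes string theory only for data that stay at weak coupling and low curvature. In the semiclassical system each polarization is a free oscillator, with no curvature or dilaton derivative terms in its frequency. Interactions enter only through the gases, where we have the sufficient condition (\ref{basin}). The constant $N_*$ is not explicit, and it can be extremely small if the moduli pass far from the ESP. Trapping may then take a very long time.

Like \cite{watson}, we have kept only the states of one ESP. Stable relics that are massive there, or a potential from supersymmetry breaking, would add terms to (\ref{X}). It would be interesting to include states belonging to several incompatible points, and to determine which of them is selected.

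\end{document}
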